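\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\head}[1]{\vskip 0.2cm\noindent\textbf{#1}}
\newcommand{\fin}{\hfill$\Box$\vskip 0.2cm}

\begin{document}

\title{\bf Level Grading for Systems: Level Homogeneity and Top Level Parts of KdV-type Evolution Systems of Arbitrary Order in $1+1$ Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We extend the ``level grading'' classification of Mizrahi and Bilge from scalar equations of orders $m\le 15$ to evolution systems $u_t=F[u]$ with any number $N$ of components and of any order $m$. The function $F$ is only assumed to be smooth, with an invertible separant matrix. A system is of ``KdV-type'' if it has conserved densities of all large orders with positive definite Hessians in their highest derivatives. We prove that the separant of such a system has order at most $k=3$ for odd $m$ and at most $k=2$ for even $m$, and that $F$ is a polynomial of level at most $m-k$ in the higher derivatives. These bounds are attained at every order. For a scalar separant $a^mI$ we obtain all top level parts. The function $a^{-2}$ is a quadratic polynomial, it can depend on $u_3$ only if $N=1$, and the top level part is a flow of curves in a Euclidean, Lorentzian or Galilean space, given by an explicit recursion.
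\end{abstract}

\section{Introduction}

Integrable evolution equations of a fixed low order can be classified by the formal symmetry method of Mikhailov, Shabat and Sokolov \cite{MSS91}. Results valid at all orders have mostly required the equation to be polynomial. The model is the theorem of Sanders and Wang \cite{SW98}, by which scale homogeneous polynomial scalar hierarchies start at order $2$, $3$ or $5$. For an arbitrary right hand side $F$, the first problem is therefore to find out how much polynomiality follows from integrability.

For scalar equations of order $m\ge 7$, Bilge \cite{B2005} proved quasilinearity, and Mizrahi and Bilge \cite{MB2009} proved polynomiality in the top three derivatives. In \cite{MB2013} they introduced the ``level grading'' and applied it to equations of ``KdV-type'', those with an unbroken sequence of conserved densities. By a separate computation for each odd order $7\le m\le 15$, using the first members of the sequence, they found that $F$ is polynomial in $u_4,\dots,u_m$, that
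\begin{equation}\label{MB}
\partial F/\partial u_m=a^m,\qquad a=(\alpha u_3^2+\beta u_3+\gamma)^{-1/2},
\end{equation}
and that $a$ determines the top level part of $F$. In \cite{BM2017} they added the equations of Sawada-Kotera-Kaup type and gave recursion operators for the top level parts. That classification is again for scalar equations with $m\le 15$.

For systems, non-polynomial classifications concern fixed low orders, for example two-component systems of order two \cite{MSY87} and isotropic vector equations of order three \cite{MS2019}. The recent results of Mikhailov, Novikov and Wang \cite{MNW2026} hold at all odd orders, for polynomial systems with two components and a constant diagonal separant. We know of no earlier polynomiality theorem for systems of arbitrary order.

In the present paper both the order $m$ and the number $N$ of components are arbitrary. Theorem 3.4 states that every KdV-type system is polynomial in the derivatives above order $3$, or above order $2$ if $m$ is even, with the expected bound on the level. The separant may be any invertible matrix function, with non-constant or multiple eigenvalues. Theorem 4.2 lists all top level parts when the separant is a scalar matrix. For $N=1$ it gives (\ref{MB}) and the top level part at every odd order. For $N\ge 2$ it shows that the dependency on $u_3$ is impossible, and that an underlying metric, which is not assumed, is forced by the conservation laws.

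We use the symbolic method of Gelfand and Dikii \cite{GD75}, applied at an arbitrary point of the jet space. The principle that extra conservation laws force interaction coefficients to vanish at resonances is due to Zakharov and Schulman \cite{ZS80}, and our construction of a symmetry degree by degree follows \cite{SW98}. The main new difficulty for systems is that the leading coefficients of the densities are unrelated matrices, which need not commute. We overcome it with operator determinants, an idea of Atkinson \cite{A72}, and a lemma on the multiples of the angles of a triangle. The Euclidean flows in our list are known. They are the curve motions behind the vector modified KdV hierarchy \cite{LP98,SW2003}, written in the Wadati-Konno-Ichikawa form \cite{WKI79}. What is new is the completeness of the list.

Section 2 fixes the notation. Level homogeneity is proved in Section 3 and applied to the classification problem in Section 4. Section 5 discusses the results. The lemma on triangles is proved in Appendix A, and the properties of the flows in Appendix B.

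\section{Notation and terminology}
\subsection{Notation}

Let $u=(u^1,\dots,u^N)$ be a real vector function of $x$ and $t$, and let $u_j=\partial^ju/\partial x^j$. We consider systems
\begin{equation}\label{sys}
u_t=F(x,t,u,u_1,\dots,u_m),\qquad m\ge 2 .
\end{equation}
The variables $x,t,u,\dots,u_m$ range over a fixed product of open intervals, and the higher derivatives are unrestricted. A ``differential function'' is a $C^\infty$ function of finitely many of these variables. Its order, $\ord f$, is that of the highest derivative on which it depends. The total derivatives are $D$ and $D_t$, and $\cong$ denotes equality modulo the image of $D$. We write $f_*=\sum_j(\partial f/\partial u_j)D^j$ for the Fr\'echet derivative and $\dagger$ for the formal adjoint. The matrix $A=\partial F/\partial u_m$ is the ``separant''.

\head{Definition 2.1} (after \cite{MB2013}) Give the components of $u_{k+j}$, $j\ge1$, the level $j$, and let levels add in products. A differential function $f$ has ``level at most $p$ above $k$'' if it is a polynomial in $u_{k+1},u_{k+2},\dots$, with coefficients of order at most $k$, whose monomials have level at most $p$. The sum $\pi(f)$ of its terms of level $p$ is its ``top level part''. If $f=\pi(f)$, then $f$ is ``level homogeneous''.\fin

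In a top level part we write $v=u_k$ and $v_j=u_{k+j}$. There we treat $x,t,u,\dots,u_{k-1}$ as parameters, on which $D$ does not act.

\head{Definition 2.2} The system (\ref{sys}) is of ``KdV-type'' if $A$ is invertible and if, for every sufficiently large $n$, there is a conserved density $H_n$ of order $n$ whose Hessian $P_n=\partial^2H_n/\partial u_n^2$ is positive definite.\fin

For $N=1$ the sign of $H_n$ is at our disposal, so the condition is just $P_n\ne0$. This is the unbroken sequence of \cite{MB2013}. No relation between the matrices $P_n$ is assumed.

\subsection{Symbols}

The $r$th ``symbol'' of a differential function $f$ is
$$
f^{[r]}(\xi_1,\dots,\xi_r)(h_1,\dots,h_r)=\sum_{j_1,\dots,j_r}\xi_1^{j_1}\cdots\xi_r^{j_r}\,
\frac{\partial^rf}{\partial u_{j_1}\cdots\partial u_{j_r}}(h_1,\dots,h_r),\qquad h_i\in\mathbb C^N .
$$
It is the coefficient of $\epsilon_1\cdots\epsilon_r\,e^{(\xi_1+\dots+\xi_r)x}$ in $f[u+\sum\epsilon_ih_ie^{\xi_ix}]$, and it is symmetric in the pairs $(\xi_i,h_i)$. It is a polynomial in $\xi$ whose coefficients are differential functions. By $\deg f^{[r]}$ we mean its largest total degree in $\xi$ over the whole domain. A homogeneous differential polynomial of degree $r$ with constant coefficients will be identified with its $r$th symbol.

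\head{Proposition 2.3} {\it Let $p\ge0$. A function $f$ has level at most $p$ above $k$ if and only if $\deg f^{[r]}\le p+rk$ for all $r\ge1$. In that case the part of degree $p+rk$ of $f^{[r]}$ is the $r$th symbol of $\pi(f)$, evaluated at $v_1=v_2=\dots=0$.}

\head{Proof:} The degree bounds say in particular that the derivative of $f$ with respect to $u_{k+i_1},\dots,u_{k+i_r}$ vanishes if all $i_s\ge 1$ and $\sum i_s>p$. By Taylor's formula, $f$ then has level at most $p$. Conversely, if $f$ has level at most $p$, a non-zero derivative with respect to $u_{j_1},\dots,u_{j_r}$ requires
$$\textstyle\sum(j_s-k)\le\sum\max(j_s-k,0)\le p .$$
If $\sum(j_s-k)=p$, then all $j_s\ge k$, the derivative annihilates the terms of lower level, and the result has level zero.\fin

\section{Level homogeneity of KdV-type systems}

Let (\ref{sys}) be of KdV-type and put $\gamma_n=\delta H_n/\delta u$. This function has order $2n$, and $\partial\gamma_n/\partial u_{2n}=(-1)^nP_n$. Since $H_n$ is conserved \cite{O93},
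\begin{equation}\label{cosym}
D_t\gamma_n+F_*^\dagger\gamma_n=0 .
\end{equation}
Taking the Fr\'echet derivative, we see that the operator $S=(\gamma_n)_*$ satisfies
\begin{equation}\label{fcl}
D_tS+SF_*+F_*^\dagger S=\mbox{an operator of order at most }2m .
\end{equation}
For large $n$, the coefficient of $D^{2n+m}$ gives $P_nA+(-1)^mA^TP_n=0$.

Fix a point, and use one of these matrices $P_n$, call it $P$, as a scalar product. Then $A$ is symmetric for odd $m$ and skew-symmetric for even $m$. Hence it is diagonalizable over $\mathbb C$, and its eigenvalues are non-zero and have real ratios. The operators $R_n=P^{-1}P_n$ are positive definite and commute with $A$.

Let $r\ge2$ and put $\xi_0=-(\xi_1+\dots+\xi_r)$. Let $\mathcal T$ be the space of complex multilinear forms in $h_0,\dots,h_r$, with the Hermitian product induced by $P$. For a matrix $B$, let $B^{(i)}$ be the operator on $\mathcal T$ that substitutes $Bh_i$ for $h_i$. Operators with different upper indices commute. We put
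$$\mathcal G=\sum_{i=0}^r\xi_i^mA^{(i)} .$$
The space $\mathcal T$ is the direct sum of the joint eigenspaces $\mathcal T_c$ of the $A^{(i)}$, where $c=(c_0,\dots,c_r)$ is a list of eigenvalues of $A$. Each $\mathcal T_c$ is invariant under the positive operators $R_n^{(i)}$, and on it $\mathcal G$ is multiplication by
$$G_c=c_0\xi_0^m+c_1\xi_1^m+\dots+c_r\xi_r^m .$$
As a polynomial in $\xi_1,\dots,\xi_r$, this contains every monomial $\xi_i^{m-1}\xi_j$ with $i\ne j$. In particular, $\mathcal G$ is injective on $\mathcal T$-valued polynomials.

Let $K$ be a vector valued $r$-linear symbol with constant coefficients. For $0\le i\le r$, let $K_i$ be the $\mathcal T$-valued polynomial obtained by evaluating $K$ on the $r$ pairs $(\xi_j,h_j)$, $j\neq i$, and multiplying by $h_i^TP$. We say that $K$ satisfies the ``resonance condition'' if, for all large $n$,
\begin{equation}\label{res}
\sum_{i=0}^r\xi_i^{2n}R_n^{(i)}K_i=\mathcal G\cdot(\mbox{a $\mathcal T$-valued polynomial}).
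\end{equation}

\head{Proposition 3.1} {\it Let $r\ge2$, $k\ge0$ and $d\ge(r-1)k$. Suppose that $\deg F^{[s]}\le m+(s-1)k$ for $1\le s<r$ and that $\deg F^{[r]}\le m+d$. Then $\deg\gamma_n^{[r]}\le 2n+d$ for large $n$. If $r=2$ or $d>(r-1)k$, then at each point the part $K$ of degree $m+d$ of $F^{[r]}$ satisfies the resonance condition.}

\head{Proof:} Write $\gamma=\gamma_n$. By induction on $r$, we have $\deg\gamma^{[s]}\le 2n+(s-1)k$ for $1\le s<r$, the case $s=1$ being clear. The $r$th symbol of (\ref{cosym}), applied to $h_0$, is
\begin{align}
D_t(\gamma^{[r]})\cdot h_0&+\sum_{I\ne\emptyset}\gamma^{[|J|+1]}(|\xi_I|+D,\xi_J)\big(F^{[|I|]}(\xi_I)(h_I),h_J\big)\cdot h_0\nonumber\\
&+\sum_{I}\gamma^{[|J|]}(\xi_J)(h_J)\cdot F^{[|I|+1]}(\xi_0-D,\xi_I)(h_0,h_I)=0 .\label{symb}
\end{align}
Here $I$ and $J$ are complementary subsets of $\{1,\dots,r\}$, and $|\xi_I|=\sum_{i\in I}\xi_i$. In the first sum $D$ acts on the coefficients of $F^{[|I|]}$, and in the second on those of the whole product. Each occurrence of $D$ takes the place of a factor $\xi$ and so lowers the degree. We sort the terms of the two sums by the symbol $\gamma^{[s]}$ that they contain.
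\begin{description}
\item[i.] The terms with $s=r$, together with $D_t(\gamma^{[r]})$, give $\mathcal G\gamma^{[r]}$ and terms of degree less than $m+\deg\gamma^{[r]}$.
\item[ii.] The terms with $1<s<r$ have degree at most $2n+m+(r-1)k$.
\item[iii.] The terms with $s=1$ give $(-1)^n\sum_i\xi_i^{2n}R_n^{(i)}K_i$ and terms of degree less than $2n+m+d$.
\item[iv.] The term with $s=0$ has degree at most $(r+1)m$, which is less than $2n+m$ for large $n$.
\end{description}
If $\deg\gamma^{[r]}>2n+d$, the leading part of $\gamma^{[r]}$ is annihilated by $\mathcal G$ at every point, which is impossible. This proves the bound. If $r=2$ or $d>(r-1)k$, the part of degree $2n+m+d$ of (\ref{symb}) gives (\ref{res}).\fin

We next show that (\ref{res}) forces $K$ to be divisible by almost all of $G_c$. The case $r=2$ is the delicate one, and it rests on the positivity of the $R_n$.

\head{Proposition 3.2} {\it Let $\xi_0,\xi_1,\xi_2$ be complex numbers with sum zero, not proportional to a real triple. If $K_0,K_1,K_2\in\mathcal T$ and $\sum_i\xi_i^{2n}R_n^{(i)}K_i=0$ for all large $n$, then $K_0=K_1=K_2=0$.}

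\head{Proof:} No $\xi_i$ is zero and no ratio $\xi_i/\xi_j$, $i\neq j$, is real. So the numbers $\theta_i=2\arg\xi_i$ are distinct modulo $2\pi$. By Lemma A.1 there are integers $n_0,n_1,n_2$ such that the six numbers
\begin{equation}\label{six}
t_\sigma=\sgn(\sigma)\exp\Big(\sqrt{-1}\sum_i n_{\sigma(i)}\theta_i\Big),\qquad\sigma\in S_3,
\end{equation}
lie in a closed half plane bounded by a line through $0$, and not all on that line. Adding one integer to all the $n_j$ rotates the $t_\sigma$ together, so we may take the $n_j$ large.

The three equations with $n=n_0,n_1,n_2$ form a square linear system on $\mathcal T^3$. It is enough to show that its adjoint is injective. The adjoint is the block matrix with entries $b_{ij}=\bar\xi_i^{\,2n_j}R_{n_j}^{(i)}$, and entries from different rows commute. Cramer's rule therefore applies. Suppose that $\sum_jb_{ij}y_j=0$ for $i=0,1,2$. Multiplying the $i$th equation on the left by the cofactor of $b_{il}$ and summing over $i$, we get
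$$\delta\,y_l=0,\qquad \delta=\sum_\sigma\sgn(\sigma)\,b_{0\sigma(0)}b_{1\sigma(1)}b_{2\sigma(2)} .$$
Each term of $\delta$ is $\bar t_\sigma$ times a product of three commuting positive definite operators, and such a product is positive definite. After multiplication by a suitable number of modulus one, $\delta$ has a positive definite Hermitian part. Hence $\delta$ is invertible and all $y_l$ vanish.\fin

We define a divisor $\Delta_c$ of $G_c$ as follows. For $r=2$ it is the product of the real linear factors of $G_c$, with their multiplicities. For $r=3$ it is the product of those of the forms $\xi_1+\xi_2$, $\xi_1+\xi_3$, $\xi_2+\xi_3$ that divide $G_c$. For $r\ge4$ it is $1$.

\head{Proposition 3.3} {\it If $K$ satisfies the resonance condition, then the component of $K_0$ in $\mathcal T_c$ is divisible by $G_c/\Delta_c$. The polynomials $\Delta_c$ and $G_c/\Delta_c$ are coprime and $\deg\Delta_c\le3$. If $r=2$ and $m$ is even, then $\deg\Delta_c\le 2$.}

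\head{Proof:} We work with the components in $\mathcal T_c$. Let $\chi$ be an irreducible factor of $G_c$ that does not divide $\Delta_c$. We shall show that if $\chi$ divides the left side of (\ref{res}) for all large $n$, then it divides every $K_i$. The argument applies to arbitrary polynomials $K_i$, so it can be repeated with $K_i/\chi$ when $\chi$ is a multiple factor.

Let $r=2$. Then $\chi$ is a linear form with a non-real zero, and the claim is Proposition 3.2. To bound $\deg\Delta_c$, note that $G_c$ is proportional to a real binary form. The form $\partial G_c/\partial\xi_1=m(c_1\xi_1^{m-1}-c_0\xi_0^{m-1})$ has simple zeros on the projective line. At most two of them are real if $m$ is odd, and one is real if $m$ is even. By Rolle's theorem $G_c$ has at most one more real zero, counted with multiplicity.

Let $r\ge3$. We first find the factors of $G_c$ of the form $\xi_i-s\xi_j$, $s\in\mathbb C$; by symmetry take $(i,j)=(0,1)$. A polynomial
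$$b(\eta_1+\dots+\eta_q)^m+b_1\eta_1^m+\dots+b_q\eta_q^m,\qquad q\ge2,\quad b_1\cdots b_q\ne0,$$
is never zero. If $s\ne-1$, the restriction of $G_c$ to $\xi_0=s\xi_1$ has this form in $\xi_2,\dots,\xi_r$. If $s=-1$ and $r\ge4$, its restriction to $\xi_0=\xi_1=0$ has this form in $\xi_3,\dots,\xi_r$. There remains only the factor $\xi_0+\xi_1=-(\xi_2+\xi_3)$ for $r=3$. It is at most simple, because $\partial G_c/\partial\xi_2=m(c_2\xi_2^{m-1}-c_0\xi_0^{m-1})$ does not vanish identically on this plane.

Thus on the hypersurface $\chi=0$ no $\xi_i$ vanishes identically and no ratio $\xi_i/\xi_j$ is constant. Through a generic point of it we can draw a holomorphic curve $\xi(z)$, lying in the hypersurface, for which the numbers $\lambda_i=2\xi_i'(0)/\xi_i(0)$ are distinct. Let $E_i$ be the span of the scalar components of $K_i(\xi(z))$. Choose a basis of $E_i$ consisting of functions $e_{i\nu}=z^\nu+O(z^{\nu+1})$ with distinct $\nu$. As $n\to\infty$,
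$$n^\nu\big(\xi_i(z/n)/\xi_i(0)\big)^{2n}e_{i\nu}(z/n)\ \longrightarrow\ z^\nu e^{\lambda_iz}$$
uniformly for $|z|\le1$. The limits are linearly independent, so the sum of the spaces $\xi_i^{2n}E_i$ is direct for large $n$. The components of $R_n^{(i)}K_i$ belong to $E_i$. Hence (\ref{res}) gives $R_n^{(i)}K_i=0$, that is $K_i=0$, along the curve. So every $K_i$ vanishes at a generic point of $\chi=0$ and is divisible by $\chi$.\fin

We can now prove the first main result.

\head{Theorem 3.4} {\it Let (\ref{sys}) be a KdV-type system with any number of components. Then $\ord A\le3$ if $m$ is odd, and $\ord A\le2$ if $m$ is even. Put $k=3$ if $A$ depends on $u_3$, and $k=2$ otherwise. Then $F$ is a polynomial in $u_{k+1},\dots,u_m$ of level at most $m-k$ above $k$.}

\head{Proof:} The coefficient of $\xi_1^m$ in $F^{[r]}$ is $A^{[r-1]}(\xi_2,\dots,\xi_r)$. So for the first statement it suffices to bound $d=\deg F^{[2]}-m$, and we may assume $d>0$. Choose a point and a list $c$ for which the leading part of $F^{[2]}$ has a non-zero component $K$ in $\mathcal T_c$. It is homogeneous of degree $m+d$ and has degree at most $m$ in each variable. Therefore $K=(\xi_1\xi_2)^dL$ with $\deg L=m-d$. By Propositions 3.1 and 3.3, $K$ is divisible by $G_c/\Delta_c$. This polynomial has no real linear factor, so it divides $L$. Hence $d\le\deg\Delta_c$, which gives the bounds on $\ord A$.

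By Proposition 2.3 it remains to show that $\deg F^{[r]}\le m+(r-1)k$ for all $r$. Suppose that $r\ge2$ is the least index for which $\deg F^{[r]}=m+d$ with $d>(r-1)k$. Let $K$ again be a non-zero component of the leading part at some point. It is divisible by $G_c/\Delta_c$. Since $\deg A^{[r-1]}\le(r-1)k<d$, it has degree at most $m-1$ in each variable.

If $r=2$, then $K=(\xi_1\xi_2)^{d+1}L$ with $\deg L=m-d-2$. As above, $d+2\le\deg\Delta_c\le3$, which contradicts $d>2$.

If $r\ge3$, write $\Delta_cK=G_cT$. Since $G_c$ has degree at least $m-1$ in each $\xi_i$, the degree of $T$ in $\xi_i$ is at most that of $\Delta_c$. Each factor of $\Delta_c$ involves two of the variables, so
$$d+\deg\Delta_c=\deg T\le 2\deg\Delta_c .$$
Thus $d\le3$, which contradicts $d>(r-1)k\ge4$.\fin

\head{Corollary 3.5} {\it A KdV-type system of order $m\ge4$ is quasilinear.}\fin

\head{Remark 3.6} The bounds on $\ord A$ are attained at every order. For odd $m$ take $N$ uncoupled copies of a scalar equation from Theorem 4.2 with $k=3$. For even $m$ see Remark B.2. The equations of Sawada-Kotera-Kaup type in \cite{BM2017}, whose sequences of densities have gaps, include separants depending on $u_4$ and $u_5$.\fin

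\section{Application to the classification of systems with a scalar separant}

In this section $A=a^mI$, with $a$ real and non-zero. Such a matrix is not skew-symmetric, so a KdV-type system with a scalar separant has odd order. We put $\rho=1/a$, and primes denote differentials with respect to $v=u_k$. We first describe the flows that will appear.

\head{Definition 4.1} Let $Q(v)$ be a polynomial of degree at most two, positive on the domain, and let $a^{-2}=Q$. Let $\la\ ,\ \ra$ be the symmetric bilinear form on $\mathbb R^{1+N}$ such that $\la\tau,\tau\ra=Q(v)$ for $\tau=(1,v)$. We call $Q$ ``admissible'' if this form is positive definite (Euclidean case), has signature $(+,-,\dots,-)$ (Lorentzian case), or has rank one (Galilean case).

Define a scalar series $\varphi=a+O(\epsilon)$ and vector series $w=v+O(\epsilon)$ and $\Phi=\Phi_3+\epsilon\Phi_5+\epsilon^2\Phi_7+\cdots$ by
\begin{equation}\label{rec}
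w=v+\epsilon\,\frac{D\Phi}{\varphi},\qquad
\varphi^2=\frac{1+\epsilon\big(\la\Psi,\Psi\ra\la\omega,\omega\ra-\la\Psi,\omega\ra^2\big)}{\la\omega,\omega\ra},\qquad
\Phi=\frac{\varphi\,Dw}{\la\omega,\tau\ra},
\end{equation}
where $\omega=(1,w)$ and $\Psi=(0,\Phi)$.\fin

At each power of $\epsilon$, the three equations give the coefficients of $w$, $\varphi$ and $\Phi$ in turn, without any integration. By induction, $\Phi_m=a^mv_{m-2}+\cdots$ is level homogeneous of level $m-2$.

We have $\rho\,\rho''(h,h)=\la h^\perp,h^\perp\ra$, where $h^\perp$ is the component of $(0,h)$ orthogonal to $\tau$. So $Q$ is admissible exactly when $\rho''$ is zero or definite. For $N=1$ every $Q$ is admissible.

\head{Theorem 4.2} {\it Let (\ref{sys}) be a KdV-type system with separant $a^mI$, and let $k$ be as in Theorem 3.4. If $N\ge2$, then $k=2$. For every $N$, the function $a^{-2}$ is an admissible polynomial $Q$ in $v=u_k$, with coefficients depending on $x,t,u,\dots,u_{k-1}$, and
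\begin{equation}\label{top}
D^{k-2}\pi(F)=\Phi_m .
\end{equation}
Conversely, let $m\ge3$ be odd and let $Q$ be admissible, with constant coefficients. Let $k=2$, or let $k=3$ and $N=1$. Then (\ref{top}) has a level homogeneous solution $F=\pi(F)$, and $u_t=F$ is of KdV-type.}

\head{Proof:} If (\ref{top}) holds and $F=\pi(F)$, then $v_t=D^2\Phi_m$. So the converse follows from Proposition B.1. We prove the direct statement in six steps.

\head{Step 1. The base level.} Put $p_l=\xi_0^l+\dots+\xi_r^l$, so that $\mathcal G=a^mp_m$. We have
$$p_3=3\xi_0\xi_1\xi_2\quad(r=2),\qquad p_3=-3(\xi_1+\xi_2)(\xi_1+\xi_3)(\xi_2+\xi_3)\quad(r=3).$$
In both cases $p_3$ divides $p_l$ for all odd $l\geq 3$, so $\Delta_c$ is a constant multiple of $p_3$. Proposition 3.3 now says that a symbol satisfying the resonance condition is divisible by
\begin{equation}\label{div}
p_m/p_3\quad\mbox{if } r=2,3,\qquad\qquad p_m\quad\mbox{if } r\ge4 .
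\end{equation}
In particular the part of degree $m+3$ of $F^{[2]}$ is $(\xi_1\xi_2)^3p_m/p_3$ times a symmetric bilinear map independent of $\xi$. Its coefficient of $\xi_1^m\xi_2^3$ is $\big((\partial a^m/\partial u_3)h_2\big)h_1$. For $N\ge2$ this is symmetric in $h_1,h_2$ only if $\partial a/\partial u_3=0$. Hence $k=2$ when $N\ge2$.

\head{Step 2. Symmetries as formal series.} Fix a point and shift $v$ so that $v=0$ there. Let $X=X_1+X_2+\cdots$ be the Taylor series of $\pi(F)$ at $v=v_1=\dots=0$, without its constant term. Here $X_r$ has degree $r$ in $u_k,u_{k+1},\dots$. For formal series put
$$[X,Y]=Y_*X-X_*Y,\qquad L_X\Gamma=\Gamma_*X+X_*^\dagger\Gamma .$$
These are the usual bracket and Lie derivative, and $[L_X,L_Y]=L_{[X,Y]}$.

Let $\Gamma_n$ be the series whose $r$th term is the part of degree $2n+(r-1)k$ of $\gamma_n^{[r]}$ at our point. By Theorem 3.4 and Proposition 3.1, $\gamma_n^{[r]}$ has no part of higher degree when $n$ is large. By Proposition 2.3, the part of degree $2n+m+(r-1)k$ of (\ref{symb}) is then the $r$th term of $L_X\Gamma_n$. Therefore $L_X\Gamma_n$ vanishes up to any given degree when $n$ is large.

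We claim that for each odd $l\ge3$ there is a series $Y=a(0)^lu_l+Y_2+\cdots$ in $u_k,u_{k+1},\dots$, level homogeneous of level $l-k$, with $[X,Y]=0$. The condition on the level means that the symbol $Y_r$ is homogeneous of degree $l+(r-1)k$ and divisible by $(\xi_1\cdots\xi_r)^k$. Dividing $X$ and $Y$ by constants, we may take $X_1=u_m$ and $Y_1=u_l$. Then $[X_1,Y_r]=p_mY_r$ and $[X_r,Y_1]=-p_lX_r$.

For $r=2$ write $q_l(\xi_1,\xi_2)=p_l/p_3$. By Proposition 3.1 and (\ref{div}), $X_2=q_mT$ with $T$ divisible by $(\xi_1\xi_2)^k$. We take $Y_2=q_lT$.

Let $r\ge3$, and suppose that $\tilde Y=Y_1+\dots+Y_{r-1}$ has been found such that $Z=[X,\tilde Y]$ has no terms of degree less than $r$. Put $\Theta=L_{\tilde Y}\Gamma_n$ with $n$ large. Its linear term vanishes because $l$ is odd, and $L_X\Theta=L_Z\Gamma_n$ up to degree $r$. This gives successively $p_m\Theta_s=0$, so $\Theta_s=0$, for $2\le s<r$, and then
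$$p_m\Theta_r=(-1)^n\sum_i\xi_i^{2n}R_n^{(i)}(Z_r)_i .$$
Thus $Z_r$ satisfies the resonance condition, and (\ref{div}) applies to it.

For $r=3$ we must also show that $p_3$ divides $Z_3=-p_lX_3+[X_2,Y_2]$. The bracket $[X_2,Y_2]$ is the sum over $s=1,2,3$ of the terms
$$\big(q_l(\xi_i+\xi_j,\xi_s)\,q_m(\xi_i,\xi_j)-q_m(\xi_i+\xi_j,\xi_s)\,q_l(\xi_i,\xi_j)\big)\;
T(\xi_i+\xi_j,\xi_s)\big(T(\xi_i,\xi_j)(h_i,h_j),h_s\big),$$
where $\{i,j,s\}=\{1,2,3\}$. Let $\xi_2=-\xi_1$. The term with $s=3$ vanishes because $T(0,\xi_3)=0$. Each $q_l(\xi,\eta)$ is even and symmetric in $\xi,\eta,-\xi-\eta$, so $q_l(\xi_1+\xi_3,-\xi_1)=q_l(\xi_1,\xi_3)$. Hence the term with $s=2$ vanishes, and so does the term with $s=1$. By symmetry $p_3$ divides $Z_3$, and $p_3$ is coprime to $p_m/p_3$.

So $p_m$ divides $Z_r$ for every $r\ge3$, and we put $Y_r=-Z_r/p_m$. This has the required degree. It is divisible by $(\xi_1\cdots\xi_r)^k$, because $Z_r$ is and no $\xi_i$ divides $p_m$. The claim follows.

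\head{Step 3. The third order flow.} In the variable $v$ the commuting flows are $\hat X=D^kX$ and $\hat Y=D^kY$. Let $D_X$ and $D_Y$ be the corresponding time derivatives. The Fr\'echet derivative of $[\hat X,\hat Y]=0$ is
\begin{equation}\label{lin}
D_X\hat Y_*-D_Y\hat X_*=[\hat X_*,\hat Y_*] .
\end{equation}
Write $\hat X_*=a^mD^m+BD^{m-1}+\cdots$ and $\hat Y_*=a^l(I+E)D^l+\cdots$. The series $B$ and $E$ have no constant terms. The coefficient of $D^{m+l-1}$ in (\ref{lin}) gives $ma^mDE+[B,E]=0$. The lowest term of $E$ is thus annihilated by $D$, so $E=0$ and the separant of $\hat Y$ is $a^lI$.

For $l=3$ the series $D^{k-2}Y$ has level one, so it equals $a^3v_1$. Hence $\hat X$ commutes with
\begin{equation}\label{third}
v_t=D^2(a^3v_1).
\end{equation}

\head{Step 4. The form of $a$.} The flow (\ref{third}) commutes with a flow of some order $\mu\ge5$ whose separant is $a^\mu I$. If $m\ge5$, take $\hat X$. If $m=3$, then $\hat X$ is (\ref{third}) itself, and we take $\hat Y$ with $l=5$. Let $\Lambda$ be the Fr\'echet derivative of this flow of order $\mu$, and let $J$ be that of (\ref{third}). In this step $D_t$ refers to (\ref{third}).

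By (\ref{lin}), $D_t\Lambda-[J,\Lambda]$ has order at most $3$. Since its leading coefficient is scalar, $\Lambda$ has a pseudo-differential root $\Lambda^{1/\mu}=aD+\cdots$. By the Leibniz rule, $D_t\Lambda^{-1/\mu}-[J,\Lambda^{-1/\mu}]$ has order at most $2-\mu<-1$. The trace of the coefficient of $D^{-1}$ in a commutator is a total derivative \cite{MSS91}, and $\Lambda^{-1/\mu}=\rho D^{-1}+\cdots$. Therefore $D_t\rho\cong0$. On the other hand, integration by parts gives
\begin{align*}
D_t\rho&\cong\rho^{-3}\big(\rho''(v_1,v_2)+\rho'''(v_1,v_1,v_1)\big)\\
&\cong\tfrac12\rho^{-3}\rho'''(v_1,v_1,v_1)+\tfrac32\rho^{-4}\rho'(v_1)\rho''(v_1,v_1)
=\tfrac14\rho^{-4}(\rho^2)'''(v_1,v_1,v_1).
\end{align*}
A non-zero cubic form in $v_1$ is not a total derivative, so $(\rho^2)'''$ vanishes at our point. The point was arbitrary. Hence $a^{-2}=\rho^2$ is a polynomial $Q$ of degree at most two in $v$.

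\head{Step 5. Admissibility.} We may assume $N\ge2$, so $k=2$. By Steps 2 and 3, the symbol $X_2$ is $a^{m-3}q_m$ times that of the quadratic part of $a^3u_3$:
$$X_2=3q_m\,a^{m-1}(\xi_1\xi_2)^2\big(\xi_1a'(h_2)h_1+\xi_2a'(h_1)h_2\big),\qquad
3q_m=m\xi_1^{m-3}+\tfrac12m(m-3)\xi_1^{m-4}\xi_2+\cdots .$$
The matrix $C=\partial F/\partial u_{m-1}$ has level at most one. The coefficient of $\xi_1^{m-1}\xi_2^3$ in $X_2$ gives
$$Ch=ma^{m-1}\big(\tfrac12(m-3)\,a'(u_3)h+a'(h)u_3\big)+\mbox{terms of order at most }2 .$$
For large $n$, the coefficient of $D^{2n+m-1}$ in (\ref{fcl}) gives
$$ma^mDP_n=(2n-m)D(a^m)P_n+P_nC+C^TP_n .$$
Comparing orders we find $\ord P_n\le2$. Put $\tilde P=a^{3-2n}P_n$, and let $\rho_i$, $\rho_{ij}$ be the partial derivatives of $\rho$ with respect to the components of $v$. The terms linear in $u_3$ give
$$\frac{\partial\tilde P_{ij}}{\partial v^l}=-\frac{\tilde P_{il}\rho_j+\tilde P_{jl}\rho_i}{\rho}.$$
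The equality of the mixed derivatives with respect to $v^l$ and $v^s$ reduces to
$$\tilde P_{il}\rho_{js}+\tilde P_{jl}\rho_{is}=\tilde P_{is}\rho_{jl}+\tilde P_{js}\rho_{il}.$$
Contracting the indices $i,l$ with $\tilde P^{-1}$, we obtain $N\rho''=\operatorname{tr}(\tilde P^{-1}\rho'')\,\tilde P$. So $\rho''$ is zero or definite, and $Q$ is admissible.

\head{Step 6. Uniqueness.} By Step 3 and Proposition B.1, the Taylor series of $D^k\pi(F)-D^2\Phi_m$ at any constant value of $v$ commutes with (\ref{third}). It has no constant or linear term. Its lowest term is therefore annihilated by $p_3$, which is non-zero for $r\ge2$. So the series vanishes at every value of $v$, and $D^k\pi(F)=D^2\Phi_m$. Since $D$ is injective on level homogeneous polynomials of positive level, (\ref{top}) follows.\fin

\subsection{Systems of orders $m=3,5$}

The first two coefficients of $\Phi$ in (\ref{rec}) give, for every $N$ and with $a=Q(u_2)^{-1/2}$,
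\begin{align*}
u_t&=a^3u_3,\\
u_t&=a^5u_5+5a^4a'(u_3)\,u_4+\Big(5a^4a'(u_4)+10a^3a'(u_3)^2+\tfrac52a^4a''(u_3,u_3)\Big)u_3 .
\end{align*}
For $N\ge2$ these are the only top level parts of orders $3$ and $5$ with a scalar separant.

\subsection{Scalar equations of order $m\ge5$}

Let $N=1$ and $k=3$, so that $a$ has the form (\ref{MB}), and write $a_3=\partial a/\partial u_3$. The whole top level part is given by (\ref{rec}) and (\ref{top}). Its quadratic terms have the symbol $3q_ma^{m-1}a_3(\xi_1\xi_2)^3$, and expanding $q_m$ we get
$$\pi(F)=a^mu_m+\frac12\,a^{m-1}a_3\sum_{i=1}^{m-4}\left[\binom{m-1}{i+1}+(-1)^i\right]u_{m-i}u_{3+i}+\cdots,$$
where the omitted terms are at least cubic in $u_4,u_5,\dots$. For $m\ge7$ the coefficient of $u_{m-1}u_4$ is $-\frac14m(m-3)a^{m+2}Q'$. For $m=7,9,11,13,15$ the numerical factor is $-7$, $-\frac{27}2$, $-22$, $-\frac{65}2$, $-45$, in agreement with the values computed in \cite{MB2013}.

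\section{Results and Discussion}

We have shown that the base level $3$, found in \cite{MB2013} for scalar equations of orders up to $15$, is the exact bound for KdV-type systems of every odd order and with any number of components. For even orders the exact bound is $2$. The proof also explains these numbers. They are the largest possible numbers of real zeros of $c_0\xi_0^m+c_1\xi_1^m+c_2\xi_2^m$ on the projective line $\xi_0+\xi_1+\xi_2=0$, and the positivity of the densities prevents the non-real zeros from contributing.

For a scalar separant the top level parts are completely classified. At every odd order they are symmetries of the third order flow (\ref{third}), and they form a Euclidean, a Lorentzian and a Galilean family, the last of which is linearizable. The essentially nonlinear third order equation has no multi-component analogue with a scalar separant.

Three questions are not settled here. As in \cite{MB2013,BM2017}, we do not determine the terms of lower level, nor the dependency of $Q$ on $x,t,u,\dots,u_{k-1}$. For a non-scalar separant we prove the bound on the level, but we do not list the top level parts. Finally, Proposition 3.2 uses definite Hessians at all large orders, so systems having only indefinite densities, or a sequence with gaps, are not covered.

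\section*{Appendix A}

\noindent\textbf{Lemma A.1} {\it Let $\theta_0,\theta_1,\theta_2$ be distinct modulo $2\pi$. There are integers $n_0,n_1,n_2$ such that the six numbers (\ref{six}) lie in a closed half plane bounded by a line through $0$, and not all on that line.}

\head{Proof:} Put $x=(\theta_1-\theta_0,\theta_2-\theta_1,\theta_0-\theta_2)/2\pi\in(\mathbb R/\mathbb Z)^3$, and let $\mathcal H$ be the closure of the group generated by $x$. An element of $\mathcal H$ with non-zero entries is represented, up to a common sign, by three positive numbers with sum $1$. We regard these as the angles of a triangle, in units of $\pi$. The element $x$ is such a triangle.

For $(n_0,n_1,n_2)=(0,n,-n)$ the six numbers have imaginary parts $-\sin2\pi nx_j$, $j=1,2,3$. So this choice works whenever $nx$ is an acute or a right triangle. If $\mathcal H$ contains an acute triangle, then some $nx$ is acute. Suppose that $\mathcal H$ contains a right triangle, with $j$th entry $1/2$. If $x_j$ is rational, the $j$th entry takes finitely many values on $\mathcal H$, and the multiples of $x$ near this triangle are right triangles. If $x_j$ is irrational, the $j$th projection maps $\mathcal H$ onto $\mathbb R/\mathbb Z$ and is open, so $\mathcal H$ contains acute triangles.

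We may now assume that all triangles in $\mathcal H$ are obtuse. By compactness, choose one whose smallest angle $\alpha$ is maximal. Let $\beta\ge\alpha$ be its other acute angle, so that $\alpha+\beta<1/2$ and $\alpha<1/4$. Let $\|\cdot\|$ be the distance to the nearest integer. By maximality, for every $n$ one of $\|n\alpha\|$, $\|n\beta\|$, $\|n(\alpha+\beta)\|$ is at most $\alpha$.
\begin{description}
\item[$n=2$.] The triangle $(2\alpha,2\beta,1-2\alpha-2\beta)$ has an angle at most $\alpha$, so $3\alpha+2\beta\ge1$. It is obtuse, so $\beta>1/4$.
\item[$n=3$.] We have $\|3\alpha\|>\alpha$ and $\alpha<\beta\le3(\alpha+\beta)-1<1/2$. Hence $|3\beta-1|\le\alpha$. If $\alpha\ge1/6$, then $\beta<1/3$ and the triangle $(1-3\alpha,1-3\beta,3\alpha+3\beta-1)$ is not obtuse. So $\alpha<1/6$.
\item[$n=5$.] Now $\|5\alpha\|>\alpha$. Also $5\beta>1+\alpha$ and $\alpha+5\beta=(3\beta-\alpha)+2(\alpha+\beta)<2$, so $\|5\beta\|>\alpha$. Finally
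$$5(\alpha+\beta)-2=\alpha+(3\alpha+2\beta-1)+(\alpha+3\beta-1)$$
is less than $1/2$, and both brackets are non-negative. They must therefore vanish, which gives $\alpha=1/7$ and $\beta=2/7$.
\end{description}
The assertion is unaffected by permuting the $\theta_j$, changing their common sign or adding a constant to them. So in this last case we may assume that some $n(\theta_0,\theta_1,\theta_2)$ is as close as we wish to $(0,1,3)\,2\pi/7$, modulo $2\pi$. Take $(n_0,n_1,n_2)=(0,n,3n)$, and put $\zeta=e^{2\pi\sqrt{-1}/7}$. The six numbers are close to $\zeta^3,\zeta^3,\zeta^3,-\zeta^6,-\zeta^2,-\zeta$. After division by $\zeta^3$ these have arguments $0,0,0,-\pi/7,5\pi/7,3\pi/7$, and so they lie in an open half plane.\fin

\section*{Appendix B}

\noindent\textbf{Proposition B.1} {\it Let $Q$ be admissible, with constant coefficients. The flows $v_t=D^2\Phi_m$, $m=3,5,\dots$, commute. For every $n\ge1$ they have a conserved density of order $n$ in $v$ with a positive definite Hessian in $v_n$. If $N=1$, each $\Phi_m$ is a total derivative.}

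\head{Proof:} We use the standard zero curvature construction; compare \cite{LP98,SW2003}. Changing the sign of $a$ changes the sign of $\Phi$, so let $a>0$. A bivector acts by $(p\wedge q)h=\la q,h\ra p-\la p,h\ra q$, and $|p\wedge q|^2=\la p,p\ra\la q,q\ra-\la p,q\ra^2$. Put
$$W=\varphi\,\omega=\sum\epsilon^jW_j,\qquad\Omega=\Psi\wedge\omega=\sum\epsilon^j\Omega_j .$$
Then
\begin{equation}\label{WO}
DW=\Omega\tau,\qquad\epsilon D\Omega=W\wedge\tau,\qquad\la W,W\ra-\epsilon|\Omega|^2=1 .
\end{equation}
The third equation is part of (\ref{rec}). The second holds because $D\omega$ is parallel to $\Psi$ and $\epsilon D\Psi=\varphi(\omega-\tau)$. By (\ref{rec}), $DW-\Omega\tau$ is a multiple of $\omega$. Differentiating the third equation shows that it is also orthogonal to $W$, so it vanishes.

Regard $\tau=Dy$ as the tangent of the curve $y=(x,z)$, where $Dz=v$. The equations (\ref{WO}) keep their form in any parametrization of the curve, so $y_t=W_j$ defines a motion of unparametrized curves. On graphs, $z_t$ is the coefficient of $\epsilon^j$ in $\varphi(w-v)=\epsilon D\Phi$. Thus the motion is $v_t=D^2\Phi_{2j+1}$ for $j\ge1$. It suffices to show that the flows $y_t=W_j$ of parametrized curves commute, and to find conserved densities $f$ for which $f\,dx$ does not depend on the parametrization. We put $T=a\tau$ and $D_s=aD$.

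\vskip 0.1cm\noindent{\it The form of rank one.} Here $\la p,q\ra=\ell(p)\ell(q)$, where $\ell$ is linear and $\ell(T)=\ell(W)=1$. From (\ref{WO}) we get $\epsilon D_s^2W=W-T$. In the coordinate $s=\ell(y)$, which the flows preserve, they are the linear equations $y_t=D_s^{2j+1}y$. These commute and conserve $\rho\,|D_s^nT|^2$ for any Euclidean norm $|\cdot|$. The Hessian is positive definite because $\partial T/\partial v$ is injective.

\vskip 0.1cm\noindent{\it Non-degenerate forms: commutativity.} Adjoin a vector $e$ orthogonal to $\mathbb R^{1+N}$, with $\la e,e\ra=-1$. Put $\epsilon=\lambda^{-2}$ and
$$U=-\lambda\,\tau\wedge e,\qquad M=W\wedge e+\lambda^{-1}\Omega=\omega\wedge(\varphi e-\lambda^{-1}\Psi).$$
Then (\ref{WO}) says that $DM=[U,M]$ and $|M|^2=-1$. As $M$ is decomposable, $M^3=M$. Let $M^{(j)}=\lambda^{2j+1}M$, and let the subscripts $+$ and $-$ denote the parts with positive and with non-positive powers of $\lambda$. Put $V=-M^{(j)}_+$. In the identity
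$$DV-[U,V]=DM^{(j)}_--[U,M^{(j)}_-]$$
the left side has only positive powers of $\lambda$. So both sides equal $-\lambda(\Omega_j\tau)\wedge e=-\lambda DW_j\wedge e$. For the flow $y_t=W_j$ this means $U_t=DV-[U,V]$.

It follows that $\Xi=M_t-[V,M]$ satisfies $D\Xi=[U,\Xi]$. The leading coefficient $\Xi_0$ of $\Xi$ therefore commutes with $M_0=T\wedge e$. From $M^3=M$ we then get $3M_0^2\Xi_0=\Xi_0$. Since $M_0^2$ is a projection, $\Xi_0=0$. Hence $M_t=[V,M]$.

Let $t_i$ be the time of the $i$th flow. Then $(\partial_{t_i}W_j-\partial_{t_j}W_i)\wedge e$ is the coefficient of $\lambda$ in
$$[M^{(j)}_+,M^{(i)}]-[M^{(i)}_+,M^{(j)}]=[M^{(i)}_-,M^{(j)}_-]-[M^{(i)}_+,M^{(j)}_+],$$
where we used $[M^{(i)},M^{(j)}]=0$. This coefficient is zero, so the flows commute.

\vskip 0.1cm\noindent{\it Non-degenerate forms: densities.} Differentiate $U_t=DV-[U,V]$ with respect to $\lambda$, multiply by $M$ and take the trace. This gives $\partial_t\operatorname{tr}(U_\lambda M)=D\operatorname{tr}(V_\lambda M)$, so $\la W,\tau\ra$ is conserved. The density $\la W_n,\tau\ra$ is level homogeneous of level $2n$. Integration by parts reduces it to order $n$, with a Hessian in $v_n$ that depends only on $v$. We compute this Hessian from the quadratic terms near a straight line with unit tangent $T_0$.

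To first order, write $T=T_0+\zeta$ and $W=T_0+\eta$, with $\zeta$ and $\eta$ orthogonal to $T_0$. Then (\ref{WO}) gives $\Omega=D_s\eta\wedge T_0$ and $\eta=(1-\kappa)^{-1}\zeta$, where $\kappa=\epsilon D_s^2$. Up to cubic terms,
$$2\la W,T\ra-2=\epsilon|\Omega|^2-\la W-T,W-T\ra\cong-\Big\la\zeta,\frac{\kappa(1+\kappa)}{(1-\kappa)^2}\,\zeta\Big\ra
=-\sum_{n\ge1}(2n-1)\la\zeta,\kappa^n\zeta\ra .$$
So the quadratic part of $\la W_n,T\ra$ is equivalent to $(-1)^{n-1}(n-\frac12)\la D_s^n\zeta,D_s^n\zeta\ra$. The form is definite on $T_0^\perp$, so the Hessian is definite, and we choose the sign that makes it positive.

\vskip 0.1cm\noindent{\it The case $N=1$.} Let $g$ be the Gram matrix of the form. The first equation of (\ref{WO}) gives $D\la(0,1),W\ra=\Phi\det g$. So $\Phi_m$ is a total derivative if $\det g\ne0$. By continuity in $g$, its variational derivative also vanishes when $\det g=0$, and the same conclusion follows.\fin

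\head{Remark B.2} Let $N=2$ and $Q=1+|v|^2$, and write $\Omega h=O\times h$ with $O=\sum\epsilon^jO_j$. The first two equations of (\ref{WO}) become $DW=O\times\tau$ and $\epsilon DO=\tau\times W$. They remain true if $(W,O)$ is replaced by $(O,-W/\epsilon)$. If we build $V$ from this second solution, the argument above shows that $y_t=O_j$ also conserves $\la W,\tau\ra$. These are the even flows of the vortex filament hierarchy \cite{LP91}. On graphs they read $z_t=D(-W_j^{(2)},W_j^{(1)})$, where $W_j=(W_j^{(0)},W_j^{(1)},W_j^{(2)})$. Putting $z=u_1$, we obtain the KdV-type system
$$u_t=(-W_j^{(2)},W_j^{(1)})$$
of order $m=2j+2$. The linear part of $W_j$ near a straight line is $D_s^{2j}\zeta$, so the separant has determinant $(1+|u_2|^2)^{-m}$. Thus $\ord A=2$ occurs at every even order.\fin

\end{document}
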